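\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\exc}{\mathcal E}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bk}{\bar\kappa}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{From local regret to optimal excess risk\\ in misspecified density estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study (conditional) density estimation under logarithmic loss when the true distribution is unrelated to the model. For every model, we convert bounds on the minimax regret of its Hellinger balls into bounds on the excess risk, with no $\log n$ factor and no convexity, moment or bounded-ratio condition. In particular, the rates that local bracketing entropy gives for well-specified estimation in Hellinger distance hold under arbitrary misspecification, as Kullback--Leibler oracle inequalities with leading constant one. These results rest on a tempered Shtarkov integral, and on an improper estimator that attains it by repeatedly coding geometric means of the model and a pilot density. Up to universal constants, and after taking a running maximum over sample sizes, this integral is the minimax leave-one-out regret of the model. As applications, we show that the minimax excess risk with respect to all log-concave densities on the line is of order $n^{-4/5}$, and we obtain distribution-free $O(d/n)$ bounds for generalized linear models.
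\end{abstract}

\section{Introduction}

Let $Z_1,\dots,Z_n$ be an i.i.d.\ sample from an unknown density $p$, and let $\F$ be a class of densities, called the model. Up to an additive constant, the risk of a density $g$ under logarithmic loss is $R(g)=\mathrm{KL}(p,g)$. Its \emph{excess risk} is
\[
\exc(g)=R(g)-\inf_{f\in\F}R(f).
\]
We look for estimators whose excess risk is small for \emph{every} $p$. Such a guarantee remains informative when the model fits poorly. It generally requires an \emph{improper} estimator, with values outside $\F$, even for the Gaussian location family~\cite{MG}. Three approaches to this problem are available.

\paragraph{Local entropy.}
When $p\in\F$, rates in Hellinger distance are governed by the size of small Hellinger balls of $\F$~\cite{LeCam,Birge,WS}. This theory gives $d/n$ for regular $d$-dimensional models and also covers nonparametric classes. It extends to $p\notin\F$ in Hellinger distance, with a constant larger than one in front of the approximation error~\cite{BBS}. Its extensions to the excess risk need conditions linking $p$ to $\F$, such as a Bernstein condition~\cite{GM}.

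\paragraph{Sequential prediction.}
The minimax regret over $n$ rounds is the logarithm of the Shtarkov integral $\int\sup_{f\in\F}\prod_i f(z_i)$~\cite{Shtarkov}. Averaging sequential predictions gives an excess risk of at most regret$/n$ for every $p$~\cite{Barron,YB,Catoni}. However, regret measures the global size of $\F$. It grows like $(d/2)\log n$ for regular bounded models, and it is infinite for location families. Gr\"unwald and Kot{\l}owski~\cite{GK} asked how to obtain sharp bounds at a fixed sample size from such cumulative ones.

\paragraph{The sample minmax predictor.}
Mourtada and Ga\"iffas~\cite{MG} introduced an estimator, SMP, whose excess risk is bounded by a one-step normalizing constant. By evaluating this constant, they obtained $O(d/n)$ rates for the multinomial, Gaussian and logistic models. Each evaluation uses the specific form of the maximum likelihood estimator (MLE), and they left other models open.

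\medskip
This paper gives a theory that is local, like the first approach, and valid for every $p$, like the other two.

\subsection{Our contributions}

\paragraph{A complexity measure for every model.}
Consider the \emph{tempered Shtarkov complexity}
\[
\kappa_m=\sup_q\ 2\log\int\sup_{f\in\F}\prod_{i=1}^m\sqrt{f(z_i)q(z_i)},
\]
where $q$ ranges over all densities, and let $\bk_n=\max_{m\le n}\kappa_m$. We construct an estimator with expected excess risk at most $6\bk_{n+1}/(n+1)$ for every $p$ (Theorem~\ref{thm:upper}). Conversely, the running maximum of the minimax leave-one-out regret lies between $\bk_n/2$ and $6\bk_n$ (Theorem~\ref{thm:loo}). Both statements hold for conditional densities. In the unconditional case we also give a high-probability bound (Theorem~\ref{thm:dev}).

\paragraph{From local regret to excess risk.}
Our main result bounds $\kappa_m$ by the regret of Hellinger balls (Theorem~\ref{thm:local}). If every ball of squared radius $r^2$ has regret at most $D+mr^2/2000$ over $m$ rounds, for all $m\le n+1$, then the excess risk is $O((D+1)/n)$. This answers the question of~\cite{GK} for general models, by means of a new estimator. It follows that the classical local bracketing condition for a Hellinger rate $\eps^2$ gives
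\[
\E\,\mathrm{KL}(p,\wt f_n)\le\inf_{f\in\F}\mathrm{KL}(p,f)+C\eps^2\qquad\text{for every }p
\]
(Theorem~\ref{thm:bracket}). In particular, smooth identifiable parametric families admit non-asymptotic $O(d/n)$ bounds.

\paragraph{Log-concave densities and generalized linear models.}
For the class of all log-concave densities on $\R$, the minimax regret and the risk of the MLE are both infinite. We show that the minimax excess risk is of order $n^{-4/5}$ (Theorem~\ref{thm:lc}). We also treat generalized linear models with bounded linear predictor, including multiclass logistic, Poisson and Student regression (Theorem~\ref{thm:glm}).

\subsection{Related work}

\paragraph{Localization.}
Localized priors remove logarithmic factors in aggregation with bounded losses~\cite{Catoni07,MVZ}. For logarithmic loss, Compton, Lugosi, Mourtada, Qian and Zhivotovskiy~\cite{CLMQZ} combine Hellinger localization with sequential aggregation. They obtain optimal rates for finite dictionaries and their convex hulls when these are well specified, and lose logarithmic factors otherwise. Bilodeau, Foster and Roy~\cite{BFR} relate well-specified conditional density estimation to empirical Hellinger entropy, and raise the misspecified case as a question. Vituri and Feder~\cite{VF} express the misspecified minimax risk as a maximum over priors on the data distribution.

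\paragraph{Leave-one-out bounds.}
Exchangeability arguments for curved losses appear in~\cite{FW,MG}. Fogel and Feder~\cite{FF} study the minimax leave-one-out regret under logarithmic loss, for the multinomial model and for VC classes. Gao and Qian~\cite{GQ} treat finite classes with bounded losses. We know of no earlier characterization for general models.

\paragraph{Techniques.}
Several of our ingredients have precedents. Fractional powers of the likelihood are standard~\cite{WS,Zhang}. Gr\"unwald and Mehta~\cite{GM} bound excess risks by Shtarkov integrals, of classes that depend on the true distribution. Regret was bounded through empirical processes in~\cite{CL}. Restarts on growing blocks remove a $\log n$ factor in strongly convex optimization~\cite{HK}. We take the insertion of the test covariate into a known design from Qian, Rakhlin and Zhivotovskiy~\cite{QRZ}. The use of midpoints to control deviations follows van der Hoeven, Zhivotovskiy and Cesa-Bianchi~\cite{vdH}.

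\subsection{Outline and notation}

Section~\ref{sec:general} contains the general bounds, and Section~\ref{sec:local} relates them to local complexity. Sections~\ref{sec:lc} and~\ref{sec:glm} give the applications. Section~\ref{sec:conclusion} concludes, and all proofs are in Section~\ref{sec:proofs}.

\paragraph{Notation.}
The letters $c,C$ denote positive universal constants that may change from line to line, and $[m]=\{1,\dots,m\}$. The squared Hellinger distance is $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. We omit dominating measures from integrals.

\section{General excess risk bounds}\label{sec:general}

\subsection{Setting and the tempered Shtarkov complexity}

Let $\X,\Y$ be measurable spaces and $\mu$ a $\sigma$-finite measure on $\Y$. A conditional density is a measurable, finite $g(y|x)\ge0$ with $\int g(y|x)\mu(\di y)=1$ for all $x$. The observations $Z_i=(X_i,Y_i)$ are i.i.d.\ from a distribution $P$ with conditional density $p$, and
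\[
R(g)=\E\log\frac{p(Y|X)}{g(Y|X)}\in[0,\infty].
\]
``Every $P$'' means every such distribution with $\inf_{\F}R<\infty$. In the \emph{unconditional} case, $\X$ is a single point.

For a design $x\in\X^m$ and $y\in\Y^m$, write $g_x(y)=\prod_i g(y_i|x_i)$. For $\G\subset\F$ and a conditional density $q$, set
\[
L_{\G,x}=\sup_{f\in\G}f_x,\qquad S_x(\G)=\int L_{\G,x},\qquad A_x(\G,q)=\int\sqrt{L_{\G,x}\,q_x}.
\]
Thus $\log S_x(\G)$ is the minimax regret of $\G$ on the design $x$. It is attained by the normalized maximum likelihood (NML) density $L_{\G,x}/S_x(\G)$. Define
\[
\kappa_m=\kappa_m(\F)=\sup_{x\in\X^m}\ \sup_q\ 2\log A_x(\F,q),\qquad \bk_n=\max_{m\le n}\kappa_m .
\]

To avoid questions of measurability, we take $\F$ countable in the proofs. This covers any class with a countable subclass of which every member is a $\mu$-a.e.\ limit, for all $x$. Suprema are then taken over that subclass, and $f_x\le L_{\F,x}$ still holds a.e.\ for each $f\in\F$. All our examples are of this kind.

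Taking $q\in\F$ and using the Cauchy--Schwarz inequality, we get
\[
0\le\kappa_m\le\sup_x\log S_x(\F),
\]
with equality on the right for $m=1$. The gap can be large. Indeed, $2\log A_x$ is the regret minus the R\'enyi divergence of order $1/2$ between the NML density and the product density $q_x$. So the part of the regret due to dependence between the coordinates of the NML density is discounted. Also, $A_x=\E_q\,e^{W/4}$, where $W=2\log(L_{\F,x}/q_x)$ is the likelihood-ratio statistic. If $W$ has the $\chi^2_d$ law, then $2\log A_x=d\log2$, whatever the value of $m$.

\subsection{The iterated tempered predictor}

Fix a \emph{pilot} $q$, an integer $m\ge1$ and a design $x\in\X^m$. Let
\[
V_m=\sqrt{L_{\F,x}\,q_x},\qquad V_t(y_1,\dots,y_t)=\int V_m(y)\,\mu(\di y_{t+1})\cdots\mu(\di y_m),
\]
and define $Q_t(y_t|y_{<t};x)=V_t(y_{\le t})/V_{t-1}(y_{<t})$. We use $q(y_t|x_t)$ instead if the denominator is $0$ or $\infty$, and we replace infinite values, which occur on a null set, by $0$. These are the conditionals of the NML density of the geometric means $\sqrt{fq}$, $f\in\F$.

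Given a block of $m-1$ observations and a new covariate $x'$, let $x^{(t)}=(X_1,\dots,X_{t-1},x',X_t,\dots,X_{m-1})$. The updated pilot is
\[
T_mq\,(y|x')=\frac1m\sum_{t=1}^mQ_t\big(y\,\big|\,Y_1,\dots,Y_{t-1};x^{(t)}\big).
\]
The \emph{iterated tempered predictor} is $\wt f_n=T_{m_1}T_{m_2}\cdots T_{m_K}\wh g_0$. Here $\wh g_0$ is an initial estimator, and $\wh g_0$ and the $K$ updates use disjoint blocks of observations.

\begin{theorem}[Excess risk bound]\label{thm:upper}
Let $\wh g_0$ use $n_0$ observations and satisfy $\E\,\exc(\wh g_0)\le r_0$. If $n_0+\sum_j(m_j-1)\le n$, then
\begin{equation}\label{eq:blocks}
\E\,\exc(\wt f_n)\le\sum_{j=1}^K2^{-j}\frac{\kappa_{m_j}}{m_j}+2^{-K}r_0 .
\end{equation}
Moreover, for a choice of $\wh g_0$ and $(m_j)$ that depends only on $\F$ and $n$, we have for every $P$
\begin{equation}\label{eq:six}
\E\,\exc(\wt f_n)\le\frac{6\,\bk_{n+1}}{n+1}.
\end{equation}
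\end{theorem}

The mechanism is a contraction. The loss of $\sqrt{fq}$ is the average of the losses of $f$ and $q$, so each update halves the excess risk of the pilot, at an additive cost of $\kappa_m/(2m)$. The proof needs no estimate of the distance between the pilot and the best element of $\F$, and so no concentration under $P$. The form~\eqref{eq:blocks} is useful for unbounded models, where $\kappa_m$ is infinite for the first few values of $m$.

\subsection{A converse for leave-one-out prediction}

The \emph{minimax leave-one-out regret} $\Lambda_N$ is the infimum of all $\Lambda$ with the following property. There is an estimator $\wh g$, symmetric in its $N-1$ observations, such that
\[
-\sum_{i=1}^N\log\wh g_{-i}(y_i|x_i)\le-\log L_{\F,x}(y)+\Lambda\qquad\text{for all $x\in\X^N$ and a.e.\ }y\in\Y^N,
\]
where $\wh g_{-i}$ is trained without the $i$-th point. By exchangeability, such an estimator has expected excess risk at most $\Lambda/N$.

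\begin{theorem}[Characterization]\label{thm:loo}
For every model, every $m\ge1$ and $k=\lfloor m/2\rfloor$, we have $\kappa_m/m\le\Lambda_{k+1}/(k+1)$. Moreover, for every $N\ge1$,
\[
\tfrac12\,\bk_N\le\max_{m\le N}\Lambda_m\le6\,\bk_N .
\]
\end{theorem}

\paragraph{Comparison with SMP.}
If the log-normalizer of SMP is at most $s$ for all samples of size $k$, then $\Lambda_{k+1}\le(k+1)s$, and hence $\kappa_m\le ms$. So $\kappa_m/m$ is bounded both by the worst-case SMP bound at half the sample size and by regret$/m$. For instance, the computations of~\cite{MG} give $\kappa_m\le2(d-1)$ for the multinomial model on $d$ symbols. They give $\kappa_m\le3d$ for $m\ge2$ in the Gaussian location model on $\R^d$, whose regret is infinite.

\subsection{A high-probability bound}

\begin{theorem}\label{thm:dev}
In the unconditional case, for every $n\ge2$ there is an estimator $\wh g_n$ such that, for every $P$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
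\[
\exc(\wh g_n)\le C\,\frac{\bk_n+(\kappa_1+\log n)\log(2/\delta)}{n}.
\]
\end{theorem}

Here $e^{\kappa_1}=\int\sup_{f\in\F}f$. The product $\kappa_1\log(1/\delta)$ cannot be avoided in general. A dictionary of $M$ densities has $\kappa_m\le\log M$, and its worst-case rate is $\log M\log(1/\delta)/n$ even when it contains $p$~\cite{CLMQZ}.

\section{From local complexity to excess risk}\label{sec:local}

\subsection{Local regret}

For $x\in\X^m$, let $H_x^2(f,g)=\sum_{i=1}^mH^2(f(\cdot|x_i),g(\cdot|x_i))$ and $B_x(f_0,t)=\{f\in\F:H_x^2(f,f_0)\le t\}$. The \emph{local regret} of the model is
\[
D_m=\sup_{x\in\X^m,\ f_0\in\F,\ t>0}\Big\{\log S_x\big(B_x(f_0,t)\big)-\frac t{2000}\Big\}\ \ge0 .
\]

\begin{theorem}[Local regret controls excess risk]\label{thm:local}
For every model, $\kappa_m\le18D_m+28$. Consequently, for every $P$,
\[
\E\,\exc(\wt f_n)\le\frac{108\max_{m\le n+1}D_m+168}{n+1}.
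\]
\end{theorem}

For a regular $d$-dimensional family, one expects the regret of $B_x(f_0,t)$ to be of order $d\log(2+t/d)$. The whole model corresponds to $t=2m$, which is the origin of the $\log n$ factor. The offset $t/2000$ selects $t\asymp d$ instead, and gives $D_m=O(d)$.

The difficulty in the proof is that the NML density of a ball need not be a mixture of elements of that ball. The usual tests between Hellinger balls therefore do not control it. Lemma~\ref{lem:cell} shows that it is nevertheless exponentially separated from every distant product density.

\subsection{Local bracketing entropy}

Consider the unconditional case. Let $N_{[\,]}(s,\G)$ be the least number of brackets $[l,u]$ needed to cover $\G$, where $0\le l\le u$ and $\|\sqrt u-\sqrt l\|_2\le s$. Define
\[
J(r)=\sup_{f_0\in\F}\int_0^r\sqrt{1+\log N_{[\,]}\big(s,\{f\in\F:H(f,f_0)\le r\}\big)}\,\di s .
\]

\begin{theorem}\label{thm:bracket}
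Let $n\ge1$ and $\eps>0$ satisfy $J(r)\le\sqrt n\,\eps r$ for all $r\ge\eps$. Then $\bk_{n+1}\le Cn\eps^2$. Consequently, for every $P$,
\[
\E\,\mathrm{KL}(p,\wt f_n)\le\inf_{f\in\F}\mathrm{KL}(p,f)+C\eps^2 .
\]
\end{theorem}

\paragraph{Comparison with the well-specified case.}
The hypothesis holds if $J\le\Psi$, where $\Psi(r)/r$ is nonincreasing and $\Psi(\eps)\le\sqrt n\eps^2$. This is the standard condition under which the MLE has squared Hellinger error $O(\eps^2)$ when $p\in\F$~\cite{WS,Massart}. Recall that $\mathrm{KL}\ge H^2$. So whenever that rate is minimax in the well-specified problem, it is also the minimax excess risk under arbitrary misspecification. Theorem~\ref{thm:dev} gives the corresponding bound with high probability.

\begin{corollary}[Parametric families]\label{cor:param}
Let $\F=\{f_\theta:\theta\in\Theta\}$, with $\Theta\subset\R^d$ arbitrary. Suppose that there are $0<\alpha\le\beta$ and a function $w$ with $\|w\|_2\le\beta$ such that, for all $\theta,\theta'\in\Theta$,
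\[
H(f_\theta,f_{\theta'})\ge\alpha\|\theta-\theta'\|,\qquad\big|\sqrt{f_\theta}-\sqrt{f_{\theta'}}\big|\le\|\theta-\theta'\|\,w .
\]
Then $\E\,\exc(\wt f_n)\le Cd\log(2\beta/\alpha)/n$ for all $n\ge1$ and every $P$.
\end{corollary}

The densities may vanish and have unbounded ratios, and the log-likelihood need not be concave.

\section{Log-concave density estimation}\label{sec:lc}

Let $\F$ be the class of all log-concave densities on $\R$, with no restriction on location, scale or support.

\begin{theorem}\label{thm:lc}
For every $n\ge3$,
\[
c\,n^{-4/5}\le\inf_{\wh g_n}\ \sup_P\ \Big\{\E\,\mathrm{KL}(p,\wh g_n)-\inf_{f\in\F}\mathrm{KL}(p,f)\Big\}\le C\,n^{-4/5}.
\]
\end{theorem}

The lower bound is due to Kim and Samworth~\cite{KS}, who also showed that the MLE attains this rate in $H^2$ when $p\in\F$. Under misspecification, Barber and Samworth~\cite{BS} bound the Hellinger distance from the MLE to the log-concave projection of $p$. Neither result concerns the predictive risk, which is infinite for the MLE because it vanishes outside the range of the sample. Online-to-batch conversion does not apply either, since $\F$ contains location families. To our knowledge, the upper bound is new even for $p\in\F$.

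\section{Generalized linear models}\label{sec:glm}

Let $(p_u)_{u\in\R^k}$ be positive densities on $\Y$, and let $|\cdot|$ be a norm on $\R^k$. Let $\mathcal V$ be a $d$-dimensional space of measurable functions from $\X$ to $\R^k$. For $B>0$, consider
\[
\F=\big\{f(\cdot|x)=p_{v(x)}\ :\ v\in\mathcal V,\ \textstyle\sup_x|v(x)|\le B\big\}.
\]

\begin{assumption}[Local conditioning]\label{ass:glm}
There is $\rho\ge1$ with the following property. For each $a$ with $|a|\le B$, there is a Euclidean seminorm $\|\cdot\|_a$ such that, on the ball $\{|u-a|\le2\}$:
\begin{itemize}
\item[(i)] $u\mapsto\log p_u(y)+\frac12\|u\|_a^2$ is convex for every $y$;
\item[(ii)] $H^2(p_u,p_{u'})\ge\|u-u'\|_a^2/\rho$ for all $u,u'$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:glm}
Under Assumption~\ref{ass:glm}, $\kappa_m\le2d\log\big(7(1+2B)\sqrt\rho\big)$ for all $m$. Hence, for every $P$,
\[
\E\,\exc(\wt f_n)\le\frac{12\,d\log\big(7(1+2B)\sqrt\rho\big)}{n+1}.
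\]
\end{theorem}

The bound does not depend on the law of $X$, or on moments of $Y$.

\paragraph{Exponential families.}
Let $p_u(y)=\exp(\langle u,T(y)\rangle-\Phi(u))$. Suppose that on the ball around $a$ we have $\gamma\|\xi\|_a^2\le\langle\nabla^2\Phi(u)\xi,\xi\rangle\le\|\xi\|_a^2$ and $\|u-u'\|_a^2\le M$. Then (i) holds. We also have $H^2(p_u,p_{u'})=2(1-e^{-z})\ge\min(z,1)$, where
\[
z=\tfrac12\Phi(u)+\tfrac12\Phi(u')-\Phi\big(\tfrac{u+u'}2\big)\ge\gamma\|u-u'\|_a^2/8 .
\]
So (ii) holds with $\rho=\max(8,M)/\gamma$.
\begin{itemize}
\item \emph{Multiclass logistic regression.} Take the supremum norm on the logits and $\|\xi\|_a^2=e^4\,\mathrm{Var}_{p_a}(\xi_Y)$. Since $e^{-4}\le p_u/p_a\le e^4$, we may take $\gamma=e^{-8}$ and $M=16e^4$. The excess risk is $O(d\log(2+B)/n)$, where $d$ is the total number of parameters. This removes the $\log n$ factor from the bound of~\cite{Foster}.
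\item \emph{Poisson regression.} Take $\|\xi\|_a^2=e^{a+2}\xi^2$, $\gamma=e^{-4}$ and $M=16e^{B+2}$. The excess risk is $O(d(1+B)/n)$.
\end{itemize}

\paragraph{Non-convex losses.}
For regression with Student noise with $\nu$ degrees of freedom, (i) holds with $\|\xi\|_a^2=(1+1/\nu)\xi^2$. Condition (ii) holds with $\rho$ depending only on $\nu$, because the Fisher information is positive. For fixed $\nu$, the excess risk is $O(d\log(2+B)/n)$.

\section{Conclusion}\label{sec:conclusion}

Under logarithmic loss, the excess risk of an arbitrary model can be bounded by its local complexity, with no condition relating the model to the data. Our results have the following limits.
\begin{itemize}
\item The estimator involves nested integrals of maximized likelihoods, and we make no claim about its computational cost. SMP is far more practical where it applies.
\item The converse in Theorem~\ref{thm:loo} concerns leave-one-out regret. We do not claim that $\bk_n/n$ is a lower bound on the i.i.d.\ minimax risk of every model. Our matching i.i.d.\ lower bounds come from the well-specified problem.
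\item Theorem~\ref{thm:dev} covers only unconditional densities, and Theorem~\ref{thm:bracket} requires a convergent entropy integral.
\item We do not bound the risk of Bayes predictive densities at a fixed sample size, a problem also raised in~\cite{GK,MG}.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the general bounds (Section~\ref{sec:general})}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $q$ and $m$, with $\kappa_m<\infty$. By Tonelli's theorem, for a.e.\ $y$ such that $V_m(y)>0$, all the $V_t(y_{\le t})$ lie in $(0,\infty)$. The product of the $Q_t$ then telescopes to $V_m(y)/V_0$, and $V_0=A_x(\F,q)\le e^{\kappa_m/2}$. Hence, for all $x$ and a.e.\ $y$,
\begin{equation}\label{eq:path}
\prod_{t=1}^mQ_t(y_t|y_{<t};x)\ge e^{-\kappa_m/2}\sqrt{L_{\F,x}(y)\,q_x(y)} .
\end{equation}

Let $Z_1,\dots,Z_{m-1}$ be the block and $Z_m$ a test point. For each $t$, the vector $(Z_1,\dots,Z_{t-1},Z_m,Z_t,\dots,Z_{m-1})$ has the same law as $(Z_1,\dots,Z_m)$. By convexity of $-\log$ and then by~\eqref{eq:path}, we get for every $f\in\F$
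\begin{equation}\label{eq:contract}
\E R(T_mq)\le\frac1m\sum_{t=1}^m\E\log\frac{p(Y_t|X_t)}{Q_t(Y_t|Y_{<t};X_1,\dots,X_m)}\le\frac{R(f)+R(q)}2+\frac{\kappa_m}{2m}.
\end{equation}
Each summand is an expected Kullback--Leibler divergence, so all terms are well defined. Thus $\E\,\exc(T_mq)\le\exc(q)/2+\kappa_m/(2m)$. Applying this $K$ times, conditionally on the earlier blocks, gives~\eqref{eq:blocks}.

For~\eqref{eq:six}, let $N=n+1$ and assume $\bk_N<\infty$. Take $\wh g_0(y|x)$ proportional to $\sup_{f\in\F}f(y|x)$. It uses no data and satisfies $\wh g_0\ge e^{-\kappa_1}f$ for every $f\in\F$, so we may take $r_0=\kappa_1$. Let $w_j=(\sqrt2-1)2^{-j/2}$, so that $\sum_{j\ge1}w_j=1$. Set $m_j=\lceil Nw_j\rceil\le N$ and $K=\lceil\log_2(6N)\rceil$. Then $\sum_j(m_j-1)<N$, and
\[
\sum_{j=1}^K\frac{2^{-j}}{m_j}+2^{-K}\le\frac{(\sqrt2-1)^{-2}+1/6}{N}\le\frac6N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loo}]
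\emph{Upper bound.} Fix $N$ points $(x_i,y_i)$, and let $Z_1,\dots,Z_N$ be a uniformly random ordering of them. Train the estimator of~\eqref{eq:six} on the first $N-1$ points. Given the observations used by a pilot, the next block together with $Z_N$ is exchangeable. This is all that~\eqref{eq:contract} requires. It therefore holds with the expected loss on $Z_N$ in place of the risk, for all $y$ outside a finite union of null sets. Iterating as before gives, for every $f\in\F$,
\[
\E\big[-\log\wt f_{N-1}(Y_N|X_N)\big]\le-\frac1N\log f_x(y)+\frac{6\bk_N}N .
\]
Averaging the estimator over the orderings of its training sample makes it symmetric, and does not increase the left-hand side. Thus $\Lambda_N\le6\bk_N$.

\emph{Lower bound.} Let $\wh g$ have leave-one-out regret at most $\Lambda$ on $k+1$ points. Fix $q$ and $x\in\X^m$, and let $b=m/(2(m-k))\in(0,1]$. For $I\subset[m]$ of size $k$, let $\wh g_I$ be trained on the points indexed by $I$, and set
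\[
U_I(y)=\prod_{i\in I}q(y_i|x_i)\prod_{i\notin I}q(y_i|x_i)^{1-b}\,\wh g_I(y_i|x_i)^b .
\]
Integrating first in the coordinates outside $I$, H\"older's inequality gives $\int U_I\le1$. The geometric mean $U$ of the $U_I$ over all $I$ therefore also satisfies $\int U\le1$.

The exponent of $q(y_i|x_i)$ in $U$ is $1-b(m-k)/m=1/2$. Grouping the pairs $(I,i)$ according to $I'=I\cup\{i\}$, we obtain for a.e.\ $y$ and all $f\in\F$
\[
\log U=\tfrac12\log q_x+\frac m2\,\E_{I'}\frac1{k+1}\sum_{i\in I'}\log\wh g_{I'\setminus\{i\}}(y_i|x_i)\ge\tfrac12\log(q_xf_x)-\frac{m\Lambda}{2(k+1)},
\]
where $I'$ is a uniform subset of size $k+1$. Taking the supremum over $f$, exponentiating and integrating gives $\kappa_m\le m\Lambda_{k+1}/(k+1)$. In particular $\Lambda_{k+1}\ge0$. Since $k+1\le m\le2(k+1)$, the bound $\bk_N\le2\max_{m\le N}\Lambda_m$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
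Assume $\bk_n<\infty$, let $\bar f=\sup_{f\in\F}f$, and fix $f\in\F$ with $R(f)<\infty$.

\emph{A modified update.} Let $q$ be a pilot with $\bar f\le e^Mq$, where $M\ge2$, and consider a block of $m\le n$ observations. Define $V_t$ and $Q_t$ as before, now starting from
\[
V_m(y)=\sup_{g\in\F}\prod_{i=1}^m\frac{q(y_i)+\sqrt{g(y_i)q(y_i)}}2 .
\]
Expanding the product shows that $V_0\le e^{\bk_n/2}$. The new pilot is $q'=\frac1m\sum_t(q+Q_t)/2$, where $Q_t=Q_t(\cdot|Y_{<t})$. Note that $q'\ge q/2$.

Each factor of $V_m$ lies between $q/2$ and $h=(q+\sqrt{\bar fq})/2$. Let $V'$ be defined like $V_{t-1}$, but with the $t$-th factor and variable omitted. Then $V_t\le h(y_t)V'$ and $V_{t-1}\ge V'/2$. Hence $Q_t\le2h\le(1+e^{M/2})q\le e^Mq$.

Put $\eta_t=\log(Q_t/q)(Y_t)$, $\xi_t=\log(f/q)(Y_t)$ and $\chi(s)=\log\frac{1+e^s}2$. Both $\eta_t$ and $\xi_t$ are at most $M$. As in~\eqref{eq:path}, almost surely
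\begin{equation}\label{eq:path2}
\sum_t\eta_t\ge\sum_t\chi(\xi_t/2)-\bk_n/2 .
\end{equation}

\emph{Deviations.} Let $\lambda=1/(4M)$. We claim that for all $s\le M$,
\begin{equation}\label{eq:elem}
\max\big\{e^{\lambda s}-1,\ -\log(1-\lambda s)\big\}\le2\lambda\chi(s).
\end{equation}
If $|s|\le M$, the left-hand side is at most $\lambda s+\lambda^2s^2$. Moreover $2\chi(s)=s+2\log\cosh(s/2)\ge s+\lambda s^2$, because $v^{-2}\log\cosh v$ decreases on $(0,\infty)$ and $2\log\cosh(M/2)\ge M-2\log2\ge M/4$. If $s<-M$, the left-hand side is below $-1/5$, while the right-hand side exceeds $-(\log2)/4$. This proves the claim.

Let $\E_{t-1}$ denote expectation given $Y_{<t}$. By~\eqref{eq:elem},
\[
\E_{t-1}e^{\lambda\eta_t}\le e^{2\lambda\E_{t-1}\chi(\eta_t)},\qquad \E\,e^{-2\lambda\chi(\xi_t/2)}\le e^{-\lambda\E\xi_t/2}.
\]
We have $\E_{t-1}\chi(\eta_t)=R(q)-R((q+Q_t)/2)$ and $\E\xi_t=R(q)-R(f)$. By Markov's inequality and convexity of $R$, with probability at least $1-2e^{-\tau}$,
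\[
\sum_t\eta_t\le2m\big(R(q)-R(q')\big)+\frac\tau\lambda,\qquad\sum_t\chi(\xi_t/2)\ge\frac m4\big(R(q)-R(f)\big)-\frac\tau{2\lambda}.
\]
Together with~\eqref{eq:path2}, this yields
\[
R(q')-R(f)\le\frac78\big(R(q)-R(f)\big)+\frac{\bk_n/4+3M\tau}m .
\]

\emph{Iteration.} Start from $e^{-\kappa_1}\bar f$, whose excess risk is at most $\kappa_1$, and let $K=\lceil8\log n\rceil$. If $K(K+1)>n$, then $n\le C$ and the starting density already satisfies the bound. Otherwise, perform $K$ updates. The $j$-th one from the end uses $m_j=\lfloor n/(j(j+1))\rfloor$ observations, and we analyze it with $\tau_j=j+\log(2/\delta)$. The value $M=\kappa_1+K+2$ is admissible at every step. With probability at least $1-\delta$, the output $\wh g_n$ satisfies
\[
R(\wh g_n)-R(f)\le\frac{\kappa_1}n+\sum_{j\ge1}\Big(\frac78\Big)^{j-1}\frac{2j(j+1)}n\Big(\frac{\bk_n}4+3M\tau_j\Big).
\]
This has the announced order. To conclude, let $R(f)$ decrease to its infimum.
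\end{proof}

\subsection{Proofs for local complexity (Section~\ref{sec:local})}

We fix a design $x\in\X^m$, drop it from $S$, $A$ and $L$, and write $g_i=g(\cdot|x_i)$. We shall use the inequality
\begin{equation}\label{eq:aff}
\int\sqrt{f_xg_x}=\prod_i\big(1-\tfrac12H^2(f_i,g_i)\big)\le e^{-H_x^2(f,g)/2}.
\end{equation}

\begin{lemma}\label{lem:cover}
A nonempty class $\G$ with $S=S(\G)<\infty$ is covered by at most $3S$ balls centered in $\G$, each of squared $H_x$-radius $2\log(3S)$.
\end{lemma}

\begin{proof}
Since $S\ge1$, the integer $N=\lfloor3S\rfloor$ exceeds $2S$. Suppose that $f^1,\dots,f^N\in\G$ have pairwise squared distances larger than $2\log(3S)$. By~\eqref{eq:aff},
\[
S\ge\int\max_jf^j_x\ge N-\sum_{j<j'}\int\min(f_x^j,f_x^{j'})\ge N-\frac{N^2}{6S}\ge\frac N2>S,
\]
a contradiction. So a maximal separated set has fewer than $N$ elements, and it gives the cover.
\end{proof}

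\begin{lemma}[Separation of the NML density]\label{lem:cell}
Let $\G$ be a nonempty class with $H_x^2(f,g)\le t$ for all $f\in\G$, where $g$ is a conditional density. Then, for every conditional density $q$,
\[
A(\G,q)\le S(\G)\exp\Big(\frac{7t}2-\frac{H_x^2(g,q)}{20}\Big).
\]
\end{lemma}

\begin{proof}
Let $\psi_i=(g_i-q_i)/(g_i+q_i)$, with $0/0=0$, and put $a_i=1-\psi_i/2$ and $b_i=1+\psi_i/2$. Let $\Delta_i=\int(g_i+q_i)\psi_i^2$, so that $\Delta_i\ge H^2(g_i,q_i)$. For $I\subset[m]$, define
\[
\alpha_I=\int\sup_{f\in\G}\prod_{i\in I}f_i(y_i)a_i(y_i),\qquad\beta_I=\inf_{f\in\G}\prod_{i\in I}\int f_ib_i ,
\]
where the first integral is over $(y_i)_{i\in I}$. Empty products equal $1$.

\emph{Step 1: reduction to $\alpha_{[m]}$.} Where $q_i>0$, convexity gives
\[
\frac1{a_i}\le\frac12+\frac1{2(1-\psi_i)}=\frac12+\frac{g_i+q_i}{4q_i}.
\]
Hence $\int q_i/a_i\le1$. By the Cauchy--Schwarz inequality, $A(\G,q)^2\le\alpha_{[m]}$.

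\emph{Step 2: a lower bound on $\beta_I$.} Let $f\in\G$ and $h_i=H(f_i,g_i)$. We have $\int g_i\psi_i=\Delta_i/2$ and $\int g_i\psi_i^2\le\Delta_i$. Write $f_i-g_i=(\sqrt{f_i}-\sqrt{g_i})^2+2\sqrt{g_i}(\sqrt{f_i}-\sqrt{g_i})$. Since $|\psi_i|\le1$, we get
\[
\int f_i\psi_i\ge\frac{\Delta_i}2-h_i^2-2h_i\sqrt{\Delta_i}\ge\frac{\Delta_i}4-5h_i^2 .
\]
By concavity, $\log(1+v/2)\ge\min(0.4v,0.7v)$ for $|v|\le1$. Hence $\log\int f_ib_i\ge\Delta_i/10-7h_i^2/2$, and so $\log\beta_I\ge\sum_{i\in I}\Delta_i/10-7t/2$. It follows that, for every $I$,
\[
\sqrt{\beta_I\beta_{I^c}}\ge\exp\big(H_x^2(g,q)/20-7t/2\big).
\]

\emph{Step 3: splitting the coordinates.} Since $a_i+b_i=2$,
\[
S(\G)=2^{-m}\sum_{I\subset[m]}\int L_\G\prod_{i\in I}a_i\prod_{i\notin I}b_i\ge2^{-m}\sum_{I\subset[m]}\alpha_I\beta_{I^c}.
\]
The inequality is obtained by integrating first in $(y_i)_{i\notin I}$ and moving the supremum outside that integral. A supremum of products is at most the product of the suprema, so $\alpha_{[m]}\le\alpha_I\alpha_{I^c}$. Pairing $I$ with $I^c$ and using the arithmetic--geometric mean inequality gives
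\[
S(\G)\ge2^{-m}\sum_{I\subset[m]}\sqrt{\alpha_I\alpha_{I^c}\beta_I\beta_{I^c}}\ge\sqrt{\alpha_{[m]}}\,\exp\big(H_x^2(g,q)/20-7t/2\big).
\]
Step 1 concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Assume $D=D_m<\infty$ and fix $q$. Split $\F$ into $\G_0=\{f:H_x^2(f,q)\le1\}$ and the shells $\G_k=\{f:2^{k-1}<H_x^2(f,q)\le2^k\}$ for $k\ge1$, discarding the empty ones. Each $\G_k$ lies within squared distance $4\cdot2^k$ of any of its points. Therefore
\[
S_k:=S(\G_k)\le\exp(D+2^k/500).
\]
The Cauchy--Schwarz inequality gives $A(\G_0,q)\le\sqrt{S_0}\le2e^{D/2}$.

For $k\ge1$, cover $\G_k$ using Lemma~\ref{lem:cover}, and apply Lemma~\ref{lem:cell} to each piece. The map $\G\mapsto A(\G,q)$ is subadditive, and each center is at squared distance more than $2^{k-1}$ from $q$. Hence
\[
A(\G_k,q)\le3S_k\cdot S_k(3S_k)^7e^{-2^k/40}\le3^8e^{9D}e^{-0.007\cdot2^k}.
\]
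Since $e^{-z}\le1/z$, we have $\sum_{k\ge1}e^{-0.007\cdot2^k}\le143$. Summing over $k$ gives $A(\F,q)\le10^6e^{9D}$, so $\kappa_m\le18D+28$. The risk bound follows from~\eqref{eq:six}.
\end{proof}

We next use two standard results on empirical processes. Let $\mathcal H$ be a countable class of functions with values in $[0,1]$ and $\E_\nu h^2\le\sigma^2$ for all $h\in\mathcal H$. Let $Y_1,\dots,Y_m$ be i.i.d.\ from $\nu$, and let $\zeta=\sup_{h\in\mathcal H}\sum_i(\E_\nu h-h(Y_i))$. Bousquet's inequality~\cite[Theorem~12.5]{BLM}, with parameter $2$, gives
\begin{equation}\label{eq:bousquet}
\log\E e^{2\zeta}\le2\E\zeta+(e^2-3)(m\sigma^2+2\E\zeta)\le11\,\E\zeta+5m\sigma^2 .
\end{equation}
The bracketing maximal inequality~\cite[Lemma~3.4.2]{vdVW} gives
\begin{equation}\label{eq:maximal}
\E\zeta\le C\big(\sqrt m\,\wt J+\wt J^2/\sigma^2\big),\qquad\wt J=\int_0^{2\sigma}\sqrt{1+\log N_{[\,]}(s,\mathcal H,L^2(\nu))}\,\di s .
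\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
Since $J(r)\ge r$, we have $n\eps^2\ge1$. By Theorem~\ref{thm:local}, it suffices to show that $D_m\le Cn\eps^2$ for $m\le n+1$. Let $\mathcal B=\{f\in\F:H(f,f_0)\le r\}$, which is the ball $B_x(f_0,mr^2)$. Assume first that $r\ge\eps$, and let $\sigma=r/200$. Then $\log N_{[\,]}(\sigma,\mathcal B)\le J(r)^2/\sigma^2\le Cn\eps^2$.

Let $\G$ be the part of $\mathcal B$ in one bracket $[l,u]$ of size $\sigma$, and assume it is nonempty. Put $v=\|\sqrt u\|_2\in[1,1+\sigma]$, and let $\nu$ have density $u/v^2$. For $f\in\G$, let $h_f=1-\sqrt{f/u}\in[0,1]$. Then
\[
\E_\nu h_f^2\le\sigma^2,\qquad\E_\nu h_f=1-v^{-2}\int\sqrt{fu}\ge1-1/v .
\]
Since $f=u(1-h_f)^2\le ue^{-2h_f}$, the variable $\zeta$ associated with $\{h_f:f\in\G\}$ satisfies
\[
S(\G)\le v^{2m}e^{-2m(1-1/v)}\,\E e^{2\zeta}\le e^{m\sigma^2}\,\E e^{2\zeta}.
\]
Here we used $\log v+1/v-1\le(v-1)^2/2$ for $v\ge1$.

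A Hellinger bracket of size $s$ for $f$ gives an $L^2(\nu)$ bracket of size at most $s$ for $h_f$. So $\wt J\le J(r)\le\sqrt n\eps r$, and~\eqref{eq:maximal} gives
\[
11\,\E\zeta\le C\big(\sqrt{mn}\,\eps r+n\eps^2\big)\le m\sigma^2+Cn\eps^2 .
\]
By~\eqref{eq:bousquet}, $\log S(\G)\le7m\sigma^2+Cn\eps^2$. Summing $S(\G)$ over the brackets gives $\log S(\mathcal B)\le mr^2/2000+Cn\eps^2$.

If $r<\eps$, then $\mathcal B$ lies in the ball of radius $\eps$, whose regret is at most $Cn\eps^2$ by the case just treated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:param}]
The parameters of a Hellinger ball of radius $r$ lie in a Euclidean ball of radius $r/\alpha$. Take an $\eta$-net of these parameters, with $\eta=s/(2\beta)$, and use the brackets $[(\sqrt{f_\theta}-\eta w)_+^2,(\sqrt{f_\theta}+\eta w)^2]$. They have size at most $s$, and their number is at most $(1+4\beta r/(\alpha s))^d$. Hence $J(r)\le Cr\sqrt{d\log(2\beta/\alpha)}$, and Theorem~\ref{thm:bracket} applies.
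\end{proof}

\subsection{Proofs for log-concave densities (Section~\ref{sec:lc})}

We use three results of Kim and Samworth~\cite[Theorems 1, 5(a) and 8(i) of the arXiv version]{KS}.
\begin{itemize}
\item[(a)] The minimax risk over $\F$ in $H^2$ is at least $cn^{-4/5}$ for $n\ge2$.
\item[(b)] A log-concave density with mean $\theta$ and variance $\sigma^2$ is at most $C\sigma^{-1}e^{-c|y-\theta|/\sigma}$.
\item[(c)] For some $\eta\in(0,1)$, the log-concave densities with $|\theta|\le1$ and $|\sigma^2-1|\le\eta$ satisfy $\log N_{[\,]}(s)\le Cs^{-1/2}$ for all $s>0$.
\end{itemize}
We also need the following form of Schur's test.

\begin{lemma}\label{lem:schur}
Let $(w_i)$ be a countable family of nonnegative functions in $L^2$, and let $\Gamma_{ii'}=\langle w_i,w_{i'}\rangle$. Then every density $q$ satisfies $\sum_i\langle w_i,\sqrt q\rangle^6\le G$, where $G=\sup_i\sum_{i'}\Gamma_{ii'}^3$.
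\end{lemma}

\begin{proof}
We may assume that the family is finite. Let $a_i=\langle w_i,\sqrt q\rangle$ and $s=\sum_ia_i^6=\langle\sum_ia_i^5w_i,\sqrt q\rangle$. The Cauchy--Schwarz and H\"older inequalities give
\[
s^2\le\sum_{i,i'}a_i^5a_{i'}^5\Gamma_{ii'}=\sum_{i,i'}(a_i^6a_{i'}^6)^{2/3}(a_i^6\Gamma_{ii'}^3)^{1/6}(a_{i'}^6\Gamma_{ii'}^3)^{1/6}\le s^{4/3}(sG)^{1/3}.
\]
Hence $s\le G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
The lower bound follows from (a), since $\mathrm{KL}\ge H^2$.

\emph{Step 1: $\kappa_m(\F)\le Cm^{1/5}$ for $m\ge6$.} Let $\F_{00}$ consist of the log-concave densities with $\theta\in[0,1]$ and $\sigma\in[1,2]$. For $j,k\in\mathbb Z$, let $\F_{jk}$ be its image under $y\mapsto2^j(y+k)$. These classes cover $\F$, and they share the same $\kappa_m$ by a change of variables.

The class $\F_{00}$ is covered by finitely many affine images of the class in (c). It therefore has $J(r)\le r+Cr^{3/4}$. Theorem~\ref{thm:bracket}, with $n=m$ and $\eps=Cm^{-2/5}$, gives $\kappa_m(\F_{00})\le Cm^{1/5}$.

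By (b), there are universal constants $a,b>0$ such that every $f\in\F_{jk}$ satisfies
\[
\sqrt{f(y)}\le w_{jk}(y):=a\,2^{-j/2}e^{-b|2^{-j}y-k|}.
\]
For an integer $s\ge0$, the substitution $y=2^{j-s}(t+k')$ gives
\[
\langle w_{jk},w_{j-s,k'}\rangle=a^22^{-s/2}\int e^{-b|t|-b|2^{-s}(t+k')-k|}\,\di t\le C2^{-s/2}e^{-b|2^{-s}k'-k|/2}.
\]
The cubes of these numbers sum to at most $C2^{-s/2}$ over $k'$, and to at most $C2^{-3s/2}$ over $k$. Both bounds are summable in $s$. By Lemma~\ref{lem:schur}, the numbers $a_{jk}=\langle w_{jk},\sqrt q\rangle$ satisfy $\sum_{j,k}a_{jk}^6\le C$ for every density $q$.

In particular, at most $C$ of them exceed $1$. For these we use $A(\F_{jk},q)\le e^{\kappa_m(\F_{00})/2}$. For the others, $A(\F_{jk},q)\le a_{jk}^m\le a_{jk}^6$. Summing gives $A(\F,q)\le Ce^{\kappa_m(\F_{00})/2}$, which proves the claim.

\emph{Step 2: an initial estimator.} For $y'\ne y''$, consider the density
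\[
k_{y',y''}(y)=\frac{|y'-y''|}{2\big(|y'-y''|+|y-y'|\big)^2}.
\]
Given three distinct observations, let $\wh g_0$ be the average of these densities over the six ordered pairs. Take four points $y_1<y_2<y_3<y_4$, and let $r=y_4-y_1$. The pair $(y_2,y_4)$ is available when $y_1$ or $y_3$ is left out. It gives
\[
\wh g_{0,-1}(y_1)\ge\frac{y_4-y_2}{12r^2},\qquad\wh g_{0,-3}(y_3)\ge\frac1{48(y_4-y_2)}.
\]
The pair $(y_3,y_1)$ gives the symmetric bounds for $y_4$ and $y_2$. Hence $\prod_i\wh g_{0,-i}(y_i)\ge cr^{-4}$.

On the other hand, $\sum_i|y_i-\theta|\ge r$ for every $\theta$. So by (b), every $f\in\F$ satisfies $\prod_if(y_i)\le C\sigma^{-4}e^{-cr/\sigma}\le Cr^{-4}$. Ties have probability zero, so exchangeability gives $\E\,\exc(\wh g_0)\le C$ for every $P$.

\emph{Step 3: conclusion.} Take $n_0=3$, $K=\lceil\log_2n\rceil$ and $m_j=\lceil n/(2j(j+1))\rceil$. If $n$ exceeds a universal constant, then all $m_j\ge6$ and $3+\sum_j(m_j-1)\le n$. Then~\eqref{eq:blocks} bounds the excess risk by
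\[
C\sum_j2^{-j}m_j^{-4/5}+C/n\le Cn^{-4/5}.
\]
For smaller $n\ge3$, use $\wh g_0$.
\end{proof}

\subsection{Proofs for generalized linear models (Section~\ref{sec:glm})}

\begin{proof}[Proof of Theorem~\ref{thm:glm}]
Fix $q$ and $x\in\X^m$. The space $E=\{(v(x_i))_{i\le m}:v\in\mathcal V\}$ has dimension at most $d$, and we may assume it is not $\{0\}$. Equip it with a Lebesgue measure and with the norm $|v|_\infty=\max_i|v_i|$. For $v\in E$, let $F_v(y)=\prod_ip_{v_i}(y_i)$.

The ball $\{|v|_\infty\le B\}$ is covered by at most $(1+2B)^d$ unit balls with centers in it. Fix such a center $a$, and define
\[
\|\xi\|^2=\sum_i\|\xi_i\|_{a_i}^2,\quad\mathcal K=\{\xi\in E:|\xi|_\infty\le1,\ \|\xi\|^2\le d\},\quad\mathcal C=\{w\in E:|w-a|_\infty\le2\}.
\]
Let $|v-a|_\infty\le1$ and $\xi\in\mathcal K$. By (i), $\frac12\log F_{v+\xi}+\frac12\log F_{v-\xi}\ge\log F_v-d/2$. The body $\mathcal K$ is symmetric and $v+\mathcal K\subset\mathcal C$, so Jensen's inequality gives
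\[
\sup_{|v-a|_\infty\le1}\sqrt{F_v}\le\frac{e^{d/4}}{\mathrm{vol}(\mathcal K)}\int_{\mathcal C}\sqrt{F_w}\,\di w .
\]
Multiply by $\sqrt{q_x}$, integrate in $y$ and use~\eqref{eq:aff}. The contribution of this unit ball to $A_x(\F,q)$ is then at most
\[
\frac{e^{d/4}}{\mathrm{vol}(\mathcal K)}\int_0^\infty\mathrm{vol}(\mathcal C_s)\,\frac{e^{-s/2}}2\,\di s,\qquad\mathcal C_s=\Big\{w\in\mathcal C:\sum_iH^2\big(p_{w_i},q(\cdot|x_i)\big)\le s\Big\}.
\]
If $w,w'\in\mathcal C_s$, then $|w-w'|_\infty\le4$. Also $\|w-w'\|^2\le4\rho s$, by (ii) and the triangle inequality. So $\mathcal C_s$ lies in a translate of $\lambda\mathcal K$, where
\[
\lambda=\max\big(4,2\sqrt{\rho s/d}\big)\le4\sqrt\rho\,e^{s/(8d)}.
\]
Hence $\mathrm{vol}(\mathcal C_s)\le(4\sqrt\rho)^de^{s/8}\,\mathrm{vol}(\mathcal K)$, and the contribution is at most $\frac43(4e^{1/4}\sqrt\rho)^d\le(7\sqrt\rho)^d$. Summing over the unit balls gives the bound on $\kappa_m$. The risk bound follows from~\eqref{eq:six}.
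\end{proof}

\end{document}
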